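\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Util}{\mathrm{Util}}
\newcommand{\wm}{w_{\max}}

\begin{document}
\title{Truthful Multi-Parameter Auctions with Online Supply in Random Order:\\ a Tight Logarithmic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devanur, Sivan and Syrgkanis proved that when different items arrive online, no deterministic truthful auction approximates welfare, even for two unit-demand bidders. They asked whether stochastic arrivals help. We settle this for items arriving in random order, keeping their requirement of truthfulness on \emph{every} arrival sequence. For bidders with private item values and public matroid constraints, the best approximation factor of a universally truthful mechanism is $\Theta(\log\nu)$, where $\nu$ is the smaller of the supply and the total demand. For $n$ unit-demand bidders we get $O(\log n)$ without knowing how many items will arrive, and $\Omega(\log n/\log\log n)$ is necessary even with known i.i.d.\ items and bidders. If truthfulness is needed only on average over the order, the factor drops to $e$ for unit demand and to $1+O(1/\sqrt B)$ for capacities at least $B$.
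\end{abstract}

\section{Introduction}
This paper is about the following auction problem.
\begin{quote}
Each of $n$ bidders has a private value for every item that might appear, and a public limit on what she can use, such as one item or $B$ items. Bids are collected once. An adversary picks $m$ items, which then arrive in uniformly random order. Each must be allocated or discarded on arrival, and payments are due at the end. The goal is high social welfare, and bidding truthfully must be a dominant strategy whichever sequence arrives.
\end{quote}

\paragraph{Relevance of the model} Without incentives, this is display advertising with free disposal \cite{FKMMP} in the random-order model \cite{DH}, which includes i.i.d.\ arrivals from an unknown distribution. Constant-factor algorithms are known, and near-optimal ones when capacities are large \cite{KRTV13,KRTV14}. These algorithms take the advertisers' values as given.

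Devanur, Sivan and Syrgkanis \cite{DSS} asked what happens when the values must be elicited. For adversarial supply they ruled out every finite factor for deterministic mechanisms, and noted that randomization trivially gives $\min\{n,m\}$. They proposed stochastic arrivals as a more practical way out, solved an example with two bidders and two items, and asked whether $\min\{n,m\}$ can be reached or beaten in general. As they point out, the substance of the question lies in asking for truthfulness on each realized sequence, so that a bidder who can predict the supply still gains nothing by lying. We know of no earlier polylogarithmic guarantee of this kind for unit-demand bidders with arbitrary values, even for known i.i.d.\ arrivals.

\subsection{Our Contribution}
\paragraph{Some examples} Three attempts with unit-demand bidders show why the usual random-order tools fail.

\paragraph{Example 1: Learn from a sample} Watch the first items, and use a bidder's values for them to set her threshold. A bidder who knows the sequence will lie about those items, since she never receives them.

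\paragraph{Example 2: Sell the first acceptable item} Post a price, and give each bidder the first available item that she values above it. She will hide her interest in every item but her favorite.

\paragraph{Example 3: Allow free upgrades} Post a price, charge it only once, and give each item to the first bidder in a fixed list for whom it is acceptable and better than what she holds. This is truthful. A lone bidder upgrades about $\ln m$ times, which suggests a logarithmic loss. But let the price be $1$, and let $n=m$ bidders share the same distinct values in $(1,2]$. The mechanism is then patience sorting, and about $2\sqrt m$ bidders absorb all $m$ items \cite{AD}.

\begin{quote}
{\bf Main Question.} When items arrive in random order, how much welfare can a mechanism guarantee while being truthful on every arrival sequence?
\end{quote}

Our main result is that the optimal factor is $\Theta(\log\nu)$, where $\nu=\min\{m,\text{total capacity}\}$. The upper bound allows any public matroid constraint for each bidder. The lower bound needs only capacity two. We prove four further results.
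\begin{itemize}
\item For unit-demand bidders, the setting of \cite{DSS}, we get $O(\log n)$ without knowing $m$. This is optimal up to a $\log\log n$ factor, even if one uses all three sources of randomness suggested in \cite{DSS} at once: coins, a known arrival distribution and a known prior.
\item The main mechanism can be made \emph{deterministic} if $m$ exceeds a constant and $n\le 2^m$.
\item If capacities are private, the factor is $\Omega(\sqrt{\min\{n,m\}})$.
\item If bidders may know the items but not their order, exactly truthful mechanisms match the guarantees $1/e$ and $1-O(1/\sqrt B)$ of the algorithms in \cite{KRTV13,KRTV14}.
\end{itemize}

\paragraph{Technical takeaways} In Example 3, bidders early in the list take the good items at first and let them pass later. So a bidder further down sees an improving stream and upgrades constantly. Our remedy is to limit how fast the probability of an offer may grow. Offer probabilities follow a system of logistic equations. This one rule gives feasibility, a constant chance of being offered any item that earlier bidders are unlikely to take, and a logarithmic bound on upgrades.

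\subsection{Related Work}
\paragraph{Closely related work} Besides \cite{DSS}, three papers on online supply are closest to ours.
\begin{enumerate}
\item Feldman, Fusco, Leonardi, Mauras and Reiffenh\"auser \cite{FFLMR} study bidders with a private set of acceptable items and \emph{one} value for all of them. For adversarial order they prove bounds of $O(\log\nu)$ and $\Omega(\log\nu/\log\log\nu)$ for universally truthful mechanisms. Such bidders never want to upgrade, so the difficulty in Examples 2 and 3 does not arise.
\item Babaioff, Blumrosen and Roth \cite{BBR} study identical items with immediate payments. They get $O(\log n)$ for adversarial supply, and a constant for supply drawn from a known distribution with monotone hazard rate.
\item Deng, Panigrahi and Zhang \cite{DPZ} get $O(\log m)$ for submodular bidders who are \emph{myopic}, meaning that they ignore future items.
\end{enumerate}

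\paragraph{Other related work} In \cite{HKP,Reif,CG} the strategic agents are the ones who arrive online. When the arrival distribution is known and truthfulness is required only in expectation over it, one can run VCG over online policies \cite{PS,DSS}.

We borrow several tools. Sampling bidders to find a scale and posting a random power of two are standard \cite{DNS,BBM}, as is splitting welfare into utility and revenue \cite{FGL}. Free upgrades appear in the discount mechanism of \cite{DSS}. Our offer rates are in the spirit of congestion control \cite{KMT}. Our lower bounds build on the comparison of a sequence with its prefixes from \cite{DSS}, and use many value scales as in \cite{BBR,FFLMR}. Section~\ref{sec:avg} modifies the algorithms of \cite{KRTV13,KRTV14}; fixing acceptance probabilities exactly is also used, for a different purpose, in \cite{EFGT}.

\section{Model and Main Result}
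Items come from an infinite universe $\mathcal U$ with a fixed linear order, used for ties. Bidder $i$ has a public matroid on $\mathcal U$ with rank function $r_i$, where $r_i(\mathcal U)\ge1$, and private weights $w_{ij}\ge0$. Loops have weight zero. Her value for a bundle is the largest weight of an independent subset, and her utility is value minus payment. She has \emph{capacity} $B$ if the independent sets are those of size at most $B$. Unit demand is capacity one. Put
\[
\nu=\min\Big\{m,\ \sum_i r_i(\mathcal U)\Big\},
\]
and assume $\nu\ge2$ in asymptotic bounds.

A mechanism knows the bids and, unless we say otherwise, the number $m$. It allocates each item without seeing the later ones. Payments are nonnegative and individually rational (IR): they never exceed the reported value of the bundle. A mechanism is \emph{universally truthful} if truthful bidding maximizes each bidder's utility for every outcome of the coins, every sequence of items and all bids of the others. For deterministic mechanisms this is the requirement of \cite{DSS}.

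Let $S$ be the set of arriving items. An \emph{assignment} is a set $F$ of pairs $(i,j)$ with $j\in S$ that uses each item at most once and gives each bidder an independent set. Thus $|F|\le\nu$. Let $w(F)$ be its weight, $\OPT$ the largest such weight, and $\wm=\max_{i,\,j\in S}w_{ij}$. A mechanism has \emph{approximation factor} $H$ if, for all weights and all $S$, its expected welfare under a uniformly random order of $S$ is at least $\OPT/H$.

In the \emph{i.i.d.\ model}, items have independent types from one distribution, and weights depend only on types. Upper bounds for random order apply there too. Indeed, give each arrival an independent uniform tag in $[0,1]$; conditioned on the set of tagged items, the order is uniform.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a universally truthful mechanism with approximation factor $O(\log\nu)$. Every universally truthful mechanism has factor $\Omega(\log\nu)$, even if all bidders have capacity two.
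\end{theorem}

\begin{theorem}\label{thm:unit}
Suppose that all bidders are unit-demand.
\begin{enumerate}
\item[(a)] There is a universally truthful mechanism with factor $O(\log n)$ that does not know $m$.
\item[(b)] There are known i.i.d.\ distributions of items and of bidders on which every mechanism that is truthful on each sequence loses a factor $\Omega(\log\nu/\log\log\nu)$ of $\E[\OPT]$. This holds even if truthfulness is required only in expectation over the coins and the other bidders' values.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:det}
There is a constant $m_0$ such that, if $m\ge m_0$ and $n\le 2^m$, some deterministic mechanism is truthful on every sequence and has factor $O(\log\nu)$.
\end{theorem}

\begin{theorem}\label{thm:private}
If it is private whether a bidder is unit-demand or additive, every universally truthful mechanism has factor $\Omega(\sqrt{\min\{n,m\}})$.
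\end{theorem}

Call a mechanism \emph{truthful on average} if, for every $S$ and all bids of the others, truthful bidding maximizes expected utility over the order and the coins.

\begin{theorem}\label{thm:avg}
There are mechanisms that are truthful on average and have expected welfare at least $\OPT/e$ for unit-demand bidders, and at least $(1-6/\sqrt B)\OPT$ for bidders with public capacities at least $B$.
\end{theorem}

\subsection{Intuition, Insights and Proof Map}
We keep the outline of Example 3. Each bidder has a price, upgrades are free, and her offers depend only on the bidders ahead of her in a list. Truthfulness follows from this, and what remains is to decide what to offer.

Spread the arrivals over the time interval $[0,1]$, and let $x(t)$ be the probability that a given item is offered to a given bidder if it arrives at time $t$. Suppose $x'\le Kx$ and $x(0)$ is tiny. If she wants the item until time $T$, then an offer she accepts typically comes at least about $1/K$ before $T$. So each item she takes stays useful for about $1/K$ time, and she takes about $K$ items per unit of rank. On the other hand, $x$ must be able to grow from $1/\mathrm{poly}(\nu)$ to a constant, which needs $K=\Theta(\log\nu)$.

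Guessing a bidder's price costs another logarithm. The two losses add rather than multiply, because we charge wrong guesses to utility and upgrades to revenue.

For the lower bound, we show that truthfulness forces a bidder of capacity two to face essentially one price. We then build a market with logarithmically many value scales. A price that is too high for a scale sells nothing there, and one that is too low wastes its items on upgrades.

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Section~\ref{sec:unit} proves Theorem~\ref{thm:unit}, and Section~\ref{sec:avg} proves Theorem~\ref{thm:avg}. The other two proofs are in the appendix.

\section{Proof of Main Result}\label{sec:main}
For the upper bound, set
\[
L=16+2\lceil\log_2\nu\rceil,\qquad \delta=2^{-L},\qquad K=2L .
\]

\subsection{Posted Prices with Free Upgrades}
Bidder $i$ ranks items by decreasing weight, with ties broken by the fixed order. Given a price $p_i\ge0$, she \emph{wants} item $j$ at a given time if $w_{ij}>p_i$ and $j$ is not spanned by the higher-ranked items that she received strictly before that time.

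\begin{lemma}\label{lem:truth}
Suppose that $p_i$ and the set $O_i$ of items offered to $i$ do not depend on her bid. Suppose that she receives exactly the offered items that she wants on arrival, and pays $p_i\,r_i(R_i)$ for the resulting bundle $R_i$. Then truthful bidding is optimal and IR, and gives her utility
\[
\max\Big\{\sum_{j\in I}(w_{ij}-p_i):\ I\subseteq O_i\text{ independent}\Big\}.
\]
\end{lemma}
\begin{proof}
Any bid yields a bundle $R\subseteq O_i$. Its value is attained by a basis $I$ of $R$, so her utility is $\sum_{j\in I}(w_{ij}-p_i)$, which is at most the maximum. The maximum is attained by the greedy basis $G$ of $O^+=\{j\in O_i:w_{ij}>p_i\}$. No item of $G$ is spanned by the higher-ranked items of $O^+$. So truthful bidding gives $G\subseteq R_i\subseteq O^+$, and hence $r_i(R_i)=|G|$.
\end{proof}

\subsection{The Throttled Sale}
The sale takes a list of bidders $1,2,\dots$ with positive prices, and the number $N$ of items to be sold. We assume that there are at most $\nu$ bidders or that $N\le\nu$. This holds for any part of our instance, since $n>\nu$ implies $m=\nu$.

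Draw $N$ independent uniform times in $[0,1]$, sort them, and attach them to the items as they arrive. Write $t_j$ for the time of item $j$. Also give $j$ an independent uniform mark $z_j\in[0,1)$. If the order is uniformly random, the points $(t_j,z_j)$ are independent and uniform in the unit square.

For every bidder $i$ and every $j\in\mathcal U$, define a continuous \emph{rate} $x_{ij}(t)\ge0$ by induction on $i$. Set $x_{ij}(0)=\delta$ if at most $\nu$ bidders before $i$ want $j$ at time $0$, and $x_{ij}(0)=0$ otherwise. Then let
\begin{equation}\label{eq:ode}
x_{ij}'=K\,x_{ij}\,(1-2U_{ij}-x_{ij}),\qquad\text{where}\quad U_{ij}(t)=\sum_{\substack{k<i\\ k\text{ wants }j\text{ at }t}}x_{kj}(t).
\end{equation}
Item $j$ is \emph{offered} to $i$ if
\[
U_{ij}(t_j)\le z_j<U_{ij}(t_j)+x_{ij}(t_j).
\]
Allocation and payments are as in Lemma~\ref{lem:truth}. The rates at time $t_j$ depend only on earlier events, so the sale is online. It can compute the rates for $j$ when $j$ arrives.

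\begin{lemma}\label{lem:feasible}
No item is allocated twice, and $U_{ij}+x_{ij}\le1$ always. The offers to $i$ depend only on the bids of the bidders before her.
\end{lemma}
\begin{proof}
The intervals of the bidders who want $j$ are disjoint by construction. The last claim follows by induction on $i$. For the middle claim, let $V=U_{ij}+x_{ij}$, and let $A$ consist of $i$ and the earlier bidders who currently want $j$. While $A$ does not change,
\[
V'=K\sum_{k\in A}\Big(x_{kj}-\big((U_{kj}+x_{kj})^2-U_{kj}^2\big)\Big)=KV(1-V),
\]
because the squares telescope. The set $A$ only shrinks, and when it does $V$ does not increase. Since $V(0)\le(\nu+1)\delta\le1$, we have $V\le1$ throughout.
\end{proof}

In the next two lemmas the order is uniformly random. The \emph{run without $j$} is the run in which $j$ never arrives and the other items keep their times and marks. Rates for $j$ are still defined in it. It is independent of $(t_j,z_j)$, and its rates and wants agree with those of the real run on $[0,t_j]$.

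\begin{lemma}[Access]\label{lem:access}
For every bidder $i$ and item $j$ of the sale,
\[
\Pr[j\text{ is offered to }i]+2\Pr[\text{a bidder before $i$ receives }j]\ge\tfrac12 .
\]
\end{lemma}
\begin{proof}
An earlier bidder receives $j$ exactly when $z_j<U_{ij}(t_j)$. So the left side is the expectation of $\int_0^1(x_{ij}+2U_{ij})\,dt$ in the run without $j$. We show that this integral is always at least $1/2$. If $x_{ij}(0)=\delta$, then \eqref{eq:ode} and Lemma~\ref{lem:feasible} give
\[
K\int_0^1(1-2U_{ij}-x_{ij})\,dt=\ln\frac{x_{ij}(1)}{\delta}\le\ln\frac1\delta\le\frac K2 .
\]
If $x_{ij}(0)=0$, there are more than $\nu$ bidders, so $N\le\nu$. Among the first $\nu+1$ bidders who want $j$ at time $0$, some $k<i$ therefore receives nothing and wants $j$ throughout. Then $2U_{ij}\ge2U_{kj}+x_{kj}$ at all times, and the first case applies to $k$.
\end{proof}

Let $P(j)$ be the price of the bidder who receives $j$, or $0$ if nobody does. Let $\Rev=\E\sum_i p_ir_i(R_i)$.

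\begin{lemma}[Few upgrades]\label{lem:waste}
For every fixed set $J$ of at most $\nu$ items of the sale,
\[
\sum_{j\in J}\E[P(j)]\le K\cdot\Rev+\nu(\nu+1)\delta\,\wm .
\]
\end{lemma}
\begin{proof}
Fix $i$ and $j$ with $w_{ij}>p_i$. Bidder $i$ wants $j$ during an interval $[0,T_{ij}]\subseteq[0,1]$. Condition on the run without $j$, and let $x$ and $T$ be the values of $x_{ij}$ and $T_{ij}$ in that run. On the event $j\in R_i$, the time $t_j$ has density $x$ on $[0,T]$.

On this event we also have $T_{ij}=T$. Indeed, the earlier bidders do not receive $j$, so they behave as in the run without $j$ at all times. The same other items are therefore offered to $i$. Whether she accepts an item ranked above $j$ does not depend on whether she holds $j$.

By \eqref{eq:ode}, $x(t)\le x(0)+K\int_0^tx(s)\,ds$. Integrating over $[0,T]$ gives
\[
\int_0^Tx(t)\,dt\le x(0)+K\int_0^T(T-t)\,x(t)\,dt .
\]
Taking expectations,
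\begin{equation}\label{eq:life}
\Pr[j\in R_i]\le x_{ij}(0)+K\,\E\big[(T_{ij}-t_j)\mathbf 1_{j\in R_i}\big].
\end{equation}
For each $t$, the set $\{j\in R_i:t_j<t\le T_{ij}\}$ is independent, since none of its members is spanned by the higher-ranked ones. Integrating its size over $t$ gives $\sum_{j\in R_i}(T_{ij}-t_j)\le r_i(R_i)$. Now multiply \eqref{eq:life} by $p_i$ and sum over $j\in J$ and $i$. For each $j$, at most $\nu+1$ bidders have both $w_{ij}>p_i$ and $x_{ij}(0)>0$, and their prices are below $\wm$.
\end{proof}

\subsection{Random Prices}
The \emph{sale at scale $M$} runs as follows on a pool of bidders. Independently, each bidder sits out with probability $1/2$, and otherwise draws $\theta_i$ uniformly from $\{2^{-1},\dots,2^{-L}\}$ and gets price $p_i=\theta_iM$. We list the bidders by decreasing $\theta_i$, with ties broken by index, and run the throttled sale. If $M=0$, nothing is sold.

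\begin{lemma}\label{lem:scale}
Let $M\le\wm$, and let $F$ be an assignment of items of the sale to bidders of the pool, with all weights at most $M$. The expected welfare $\SW$ of the sale satisfies
\[
w(F)\le64L\cdot\SW+\wm/512 .
\]
\end{lemma}
\begin{proof}
Assume $M>0$. The pairs of weight below $2\delta M$ contribute at most $2\nu\delta\,\wm$. For any other $(i,j)\in F$, there is a possible price $q\in(w_{ij}/4,w_{ij}/2]$. Let $E_{ij}$ be the event that $p_i=q$ and $j$ is offered to $i$.

When $p_i=q$, the bidders before $i$ have prices at least $q$, and they behave exactly as they would if $i$ sat out. Hence
\[
\Pr[\text{a bidder before $i$ receives }j\mid p_i=q]\le\Pr[P(j)\ge q\mid i\text{ sits out}]\le\frac{2\,\E[P(j)]}q .
\]
Lemma~\ref{lem:access} now gives $\frac12\le2L\Pr[E_{ij}]+4\E[P(j)]/q$. Multiplying by $2w_{ij}$,
\[
w_{ij}\le8L\cdot\frac{w_{ij}}2\Pr[E_{ij}]+32\,\E[P(j)] .
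\]
By Lemma~\ref{lem:truth}, the utility of $i$ is at least the sum of $w_{ij}/2$ over her pairs for which $E_{ij}$ occurs. Let $\Util$ be the expected total utility. Sum over $F$, and apply Lemma~\ref{lem:waste} for each outcome of the prices:
\[
w(F)\le8L\cdot\Util+32K\cdot\Rev+66\nu^2\delta\,\wm .
\]
Finally, $\SW=\Util+\Rev$ and $66\nu^2\delta\le66\cdot2^{-16}<1/512$.
\end{proof}

\subsection{The Mechanism}
It remains to find the scale, and to serve a bidder whose weights are too large for the other bids to reveal it. Assume $m\ge2$; a single item can be sold by a second-price auction.

The first $\lfloor m/2\rfloor$ items form the \emph{sample} and are discarded. Let $c_{ij}=\max_{k\ne i}w_{kj}$ be the highest competing bid on $j$, and let $C_i$ be the maximum of $c_{ij}$ over the sample. Empty maxima are $0$. We run one of three branches on the remaining items, each with probability $1/3$.
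\begin{enumerate}
\item Exclude each bidder independently with probability $1/2$. Let $M$ be the highest bid of an excluded bidder on a sample item. Run the sale at scale $M$ on the other bidders.
\item Offer each bidder $i$ every item with $c_{ij}\le C_i$, at price $C_i$, as in Lemma~\ref{lem:truth}.
\item For each bidder $i$, consider only the first item with $c_{ij}>C_i$. She receives it and pays $c_{ij}$ if she is its highest bidder, with ties broken by index.
\end{enumerate}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Branch 1 is feasible and truthful by Lemmas~\ref{lem:truth} and~\ref{lem:feasible}. Branch 2 is truthful by Lemma~\ref{lem:truth}, and it is feasible because $i$ receives $j$ only if $w_{ij}>c_{ij}$. In Branch 3, each bidder faces at most one second-price auction, for an item that her bid does not influence.

Let $\SW_1,\SW_2,\SW_3$ be the expected welfares of the branches. For distinct $j,j'\in S$, with probability at least $1/4$ the sample contains $j'$ but not $j$. We divide the pairs $(i,j)$ of positive weight into three kinds.

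\emph{Covered pairs} have $c_{ij'}\ge w_{ij}$ for some $j'\in S\setminus\{j\}$. Let $k\ne i$ attain $c_{ij'}$. With probability at least $1/16$, bidder $k$ is excluded, $i$ is not, $j'$ is in the sample, and $j$ is not. Then $(i,j)$ is in the sale and $w_{ij}\le M$. Apply Lemma~\ref{lem:scale}, conditioned on the sample and the excluded bidders. For every assignment $F$ of covered pairs, we get
\[
w(F)\le1024L\cdot\SW_1+\wm/32 .
\]

\emph{Dominant pairs} are not covered, but have $c_{ij'}\ge c_{ij}$ for some $j'\in S\setminus\{j\}$. Choose such a $j'$ maximizing $c_{ij'}$. If $j'$ is in the sample and $j$ is not, then Branch 2 offers $j$ to $i$ at a price below $w_{ij}$. She receives a maximum-weight basis of the offered items whose weight exceeds her price. So every assignment $F$ of dominant pairs has $w(F)\le4\SW_2$.

\emph{Exceptional pairs} are the rest. They satisfy $c_{ij'}<\min\{w_{ij},c_{ij}\}$ for all $j'\in S\setminus\{j\}$. An assignment contains at most one. Indeed, of two with different bidders each would be heavier than the other, and of two with the same bidder each would have the higher competing bid. If $i$ is the highest bidder on $j$, then $w_{ij}\le4\SW_3$. This is because Branch 3 gives her $j$ whenever $j$ is outside the sample and an item with the second largest $c_{ij'}$ is inside.

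Apply these bounds to an optimal assignment, and then to a single pair of weight $\wm$ whose bidder wins the tie on that item:
\begin{align*}
\OPT&\le1024L\cdot\SW_1+4\SW_2+\tfrac{33}{32}\wm,\\
\wm&\le1024L\cdot\SW_1+4\SW_2+4\SW_3+\tfrac1{32}\wm .
\end{align*}
Together they give $\OPT=O(L)\,(\SW_1+\SW_2+\SW_3)$.
\end{proof}

\subsection{A Matching Lower Bound}\label{sec:lower}
Fix the coins, a bidder, the other bids and a sequence. Let $R(w)$ and $u(w)$ be her bundle and utility when she truthfully bids $w$, and let $v_w$ be her valuation. Truthfulness says that
\begin{equation}\label{eq:ic}
u(w')\ge u(w)+v_{w'}(R(w))-v_w(R(w))\qquad\text{for all }w,w'.
\end{equation}
So $u$ is continuous and nondecreasing, and depends only on the weights of arriving items. Also $u(0)=0$. We use the \emph{envelope rule}: if the value of every bundle is affine along a segment of bids, then $u$ is convex along it, and its derivative is almost everywhere the slope of the value of the bundle received.

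Now let the bidder have capacity two. Name the items of the sequence $\sigma$ as $1,\dots,m$ in order of arrival, and consider bids supported on them. Let $\sigma_t$ be $\sigma$ with the items after $t$ replaced by worthless items from outside $\sigma$, and let $u_t$ be her utility on $\sigma_t$. The first $t$ items are allocated in the same way on $\sigma$ and on $\sigma_t$.

\begin{lemma}[One price]\label{lem:one}
There are prices $\pi_1,\dots,\pi_m\in[0,\infty]$, independent of her bid, with the following properties.
\begin{enumerate}
\item[(a)] Each of the two best items that she receives has $w_j\ge\pi_j$.
\item[(b)] She receives $t$ if $w_t>\pi_t$ and at most one $j<t$ has $w_j-\pi_j\ge w_t-\pi_t$.
\item[(c)] All finite prices, except possibly the last one, are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $w|_A$ for $w$ with the weights outside $A$ set to zero, and $e_j$ for a unit vector. The envelope rule on the segment from $0$ to $w|_{[t]}$ gives the same derivative on $\sigma$ and $\sigma_t$. Hence $u_t(w)=u(w|_{[t]})$.

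The function $z\mapsto u(ze_j)$ is convex with slopes in $\{0,1\}$, so it equals $(z-\pi_j)^+$ for some $\pi_j$. Take $j<k$ and the bid $ye_j+ze_k$. Her utility on $\sigma_j$ is $(y-\pi_j)^+$. So she receives $j$ if $y>\pi_j$ and does not if $y<\pi_j$, whatever $z$ is. Integrating over $y$ on $\sigma$,
\[
u(ye_j+ze_k)=(y-\pi_j)^++(z-\pi_k)^+ .
\]
For general $w$, let $A$ be the two best items of $R(w)$, or all of $R(w)$ if it is smaller. By \eqref{eq:ic} and monotonicity, $u(w)=u(w|_A)$, and $u(w)\ge u(w|_{A'})$ for every pair $A'$. Therefore
\begin{equation}\label{eq:top}
u_t(w)\text{ is the sum of the two largest values of }(w_j-\pi_j)^+,\ j\le t.
\end{equation}
For $j\in A$, \eqref{eq:ic} gives $u(w|_A+\epsilon e_j)\ge u(w|_A)+\epsilon$, which proves (a). If (b) failed, then by \eqref{eq:ic} setting $w_t$ to zero would not lower $u_t$, contrary to \eqref{eq:top}.

For (c), let $j<k<l$ have finite prices, and let $D$ be large. Consider the bids $(2D,D,3D)$ and $(D,2D,3D)$ on these three items. By (b), both receive all three. By \eqref{eq:top}, they pay $\pi_j+\pi_l$ and $\pi_k+\pi_l$. Either bidder could imitate the other with no loss of value, so $\pi_j=\pi_k$.
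\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\ell\ge1$ be an integer. Put $N_s=4^{\ell+s}$ and $a_s=1/N_s$ for all $s\ge1$. The set $S$ has $\ell$ classes, and class $s\in[\ell]$ has $N_s$ items. Let $d_0=1$ and $d_{k+1}=d_k\exp(\ell4^{-k})$, so that $d_k\le e^{4\ell/3}\le4^\ell$. Put $\eta_{s,k}=d_k/N_s\le1$.

There are $n=(\ell+1)m$ independent bidders. Each has \emph{kind} $(s,k)$ with probability $N_s/n$, for $s\in[\ell]$ and $0\le k\le\ell$. A bidder of kind $(s,k)$ draws an independent uniform $\xi_j\in[0,1]$ for each item of class $s$. Her weight for it is $(2-\xi_j)a_{s+k}$ if $\xi_j\le\eta_{s,k}$. All her other weights are zero.

Fix an item of class $s$. With probability at least $1/(en)$, a given bidder has kind $(s,0)$ and positive weight on this item alone. Hence $\E[\OPT]\ge(1-e^{-1/e})\sum_sN_sa_s\ge0.3\,\ell$. We show that the expected welfare is at most $17$, for every fixed order and outcome of the coins.

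Give each item of class $s$ a \emph{cost} $a_s$, so that the total cost is $\ell$. Fix a bidder and the other bids, and apply Lemma~\ref{lem:one}. Let $O$ be the set of items with finite price, without the last such item. Let $p$ be their common price, with $p=\infty$ if $O$ is empty. Let $o_s$ be the number of items of class $s$ in $O$, and put $\varphi_s(y)=1-(1-y)^{o_s}$.

\emph{Her value.} Call $(s,k)$ \emph{live} if $2a_{s+k}\ge p$. By (a), a bidder of kind $(s,k)$ gets value from $O$ only if $(s,k)$ is live and she has a positive weight in $O$. This value is at most $4a_{s+k}$. The last item with finite price, say of class $s$, contributes at most $\sum_kN_s\eta_{s,k}\cdot2a_{s+k}\le1$ to $n\,\E[\text{value}]$. Since $N_sa_{s+k}=4^{-k}$,
\[
n\,\E[\text{value}]\le1+4\sum_{(s,k)\text{ live}}4^{-k}\varphi_s(\eta_{s,k}).
\]

\emph{Her cost.} Call $(s,k)$ \emph{charged} if $k<\ell$ and $a_{s+k+1}>p$. In that case, by (b), a bidder of kind $(s,k+1)$ receives every item of $O$ whose weight is positive and exceeds all earlier weights in $O$. The expected number of such items is
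\[
\sum_{r=1}^{o_s}\int_0^{\eta_{s,k+1}}(1-y)^{r-1}dy=\int_0^{\eta_{s,k+1}}\frac{\varphi_s(y)}y\,dy\ \ge\ \varphi_s(\eta_{s,k})\ln\frac{d_{k+1}}{d_k}.
\]
Since $N_sa_s=1$, the cost of her bundle satisfies
\[
n\,\E[\text{cost}]\ge\ell\sum_{(s,k)\text{ charged}}4^{-k}\varphi_s(\eta_{s,k}).
\]

If $(s,k)$ is live but not charged, then $k=\ell$ or $p/2\le a_{s+k}\le4p$. For each $k$, the latter holds for at most two values of $s$. So the sum of $4^{-k}$ over these kinds is at most $\ell4^{-\ell}+8/3\le3$. It follows that
\[
\E[\text{value}]\le\frac{13}n+\frac4\ell\,\E[\text{cost}].
\]
Average over the other bids and sum over the bidders. The bundles cost at most $\ell$ in total, so the expected welfare is at most $17$.

The factor is thus $\Omega(\ell)$, with $n,m=2^{O(\ell)}$. Adding bidders and items of weight zero gives $\Omega(\log\nu)$ for all $n$ and $m$.
\end{proof}

\section{Unit-Demand Bidders}\label{sec:unit}
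\subsection{An Unknown Number of Items}
Lemma~\ref{lem:truth} extends to rising prices for a unit-demand bidder. Suppose that her offers and their prices do not depend on her bid, and that the prices never decrease. The \emph{surplus} of an offer is weight minus price. She accepts an offer if its surplus exceeds that of her last accepted offer (initially $0$), and rejects it if the surplus is smaller. Ties may go either way. She pays only the price of the last item accepted.

Her truthful utility is then the largest surplus offered, or $0$ if that is larger. No other bid does better, since she pays at least the price of each item that she receives.

\begin{proof}[Proof of Theorem~\ref{thm:unit}(a)]
Use $n$ in place of $\nu$. We choose uniformly among three branches, each truthful by the observation above.

In the first branch, draw the excluded bidders, those who sit out, and the numbers $\theta_i$ once. Epoch $r\ge0$ consists of positions $2^r+1,\dots,2^{r+1}$. Let $M_r$ be the highest bid of an excluded bidder on the first $2^r$ items. If $M_r>0$, run in epoch $r$ a new throttled sale with $N=2^r$, prices $\theta_iM_r$ and weights $(w_{ij}-s_i)^+$, where $s_i$ is the surplus of $i$ when the epoch starts. The list is the same in all epochs, and $M_r$ never decreases. So the observation applies wherever the supply stops.

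Assume $m\ge2$ and consider the last complete epoch. Lemma~\ref{lem:scale} holds for it, with the original weights and the final welfare. To see this, condition on the excluded bidders, the items, times and marks before the epoch, and the set of items in the epoch. The proof of Lemma~\ref{lem:scale} then uses only these facts:
\begin{itemize}
\item Lemmas~\ref{lem:access} and~\ref{lem:waste} hold for each outcome of the prices;
\item the bidders before $i$ behave, in all epochs, as they would if $i$ sat out;
\item her final utility is at least $w_{ij}-p_i$ if she is offered $j$ in this epoch, and her final payment is at least $p_i$ if she receives an item in it.
\end{itemize}
The epoch and the prefix before it each contain more than $m/4$ items. So a covered pair is in the sale, with weight at most $M_r$, with probability at least $1/64$. Two pairs with different bidders and items cannot both be uncovered. Hence $\OPT\le4096L\cdot\SW_1+2\wm$, which also holds if $m=1$.

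The other two branches obtain $\Omega(\wm)$ between them. The second offers every item to every bidder, priced at the highest bid of another bidder on the items so far, including the current one. Ties are rejected, so at most one bidder accepts. The third excludes each bidder with probability $1/2$. It offers each item to the others in index order until one accepts, priced at half the highest bid of an excluded bidder on the items so far, again including the current one.

Let $w_{ij}=\wm$, and let $Y$ be the highest weight on $S$ of a bidder other than $i$. If $Y\le\wm/2$, the second branch gives $i$ utility at least $\wm/2$. Otherwise let $Y=w_{kj'}$ with $k\ne i$. In the third branch, with probability at least $1/8$, bidder $k$ is excluded, $i$ is not, and $j'$ arrives no later than $j$. Then $j$ has price $Y/2\in(\wm/4,\wm/2]$. Either someone accepts it or it is offered to $i$, and in both cases the welfare is at least $\wm/4$.
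\end{proof}

\subsection{A Lower Bound with All Three Sources of Randomness}
Let $\ell\ge4$ be an integer. For $s\in[\ell]$, class $s$ has $N_s=\ell^{s+2}$ item types. Put $a_s=1/N_s$ and $N=\sum_sN_s$. There are $m\ge N$ i.i.d.\ items. Each of the $N$ types has probability $1/(\ell m)$, and a worthless type has the remaining probability.

There are $n=2N$ bidders, each drawn independently and uniformly from the following list of $2N$ valuations. For each type $j$ of class $s$ there is one \emph{specialist}, with weight $a_s$ on $j$ alone. For each $s$ there are $N_s$ copies of the \emph{$s$-generalist}, with weight $2a_s$ on all types of classes $1,\dots,s-1$.

Fix a sequence $\sigma$. In this subsection, utilities and probabilities are averaged over the coins, a uniformly random bidder and the other bids. Inequality \eqref{eq:ic} and the envelope rule hold for these averages. Let $x_j$ be the probability that the specialist for $j$ receives an item of type $j$. Let $y_s$ be the probability that the $s$-generalist receives an item of positive weight. The expected welfare on $\sigma$ is
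\begin{equation}\label{eq:sw}
\sum_sa_s\sum_{j\text{ of class }s}x_j+2\sum_sy_s .
\end{equation}

\begin{lemma}\label{lem:chain}
Let types $j_1,\dots,j_k$, of classes $s_1<\dots<s_k$, each occur exactly once in $\sigma$, in this order. Then $\sum_rx_{j_r}\le4+2\sum_sy_s$.
\end{lemma}
\begin{proof}
Let $J_r=\{j_1,\dots,j_r\}$ and $g_r(z)=u(z\mathbf 1_{J_r})$, with $g_0=0$. Let $h_r=g_r-g_{r-1}$. We claim that for $z_1>\dots>z_k>z_{k+1}=0$,
\begin{equation}\label{eq:sep}
u\Big(\sum_rz_re_{j_r}\Big)=\sum_r\big(g_r(z_r)-g_r(z_{r+1})\big)=\sum_rh_r(z_r).
\end{equation}
Let the bid $w(z)$ have weight $\min\{z,z_r\}$ on $j_r$. For almost every $z\in(z_{r+1},z_r)$, the derivative of $u(w(z))$ is the probability that this bid receives an item of $J_r$. Likewise, $g_r'(z)$ is that probability for the bid $z\mathbf 1_{J_r}$. Neither probability changes if everything after $j_r$ is replaced by the worthless type. On the new sequence the two bids have the same utility for all $z$ in the interval, so the two probabilities agree almost everywhere. Integrating over $z$ proves \eqref{eq:sep}.

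By \eqref{eq:ic}, raising all weights of a unit-demand bidder by $\epsilon$ raises her utility by at most $\epsilon$. So \eqref{eq:sep} gives $\sum_rh_r'(z_r)\le1$ wherever the derivatives exist. Put $b_r=2a_{s_r}$, so that $b_{r+1}\le b_r/\ell$. Averaging each $z_r$ over $(b_r/\ell,b_r)$ gives
\[
\sum_r\frac{h_r(b_r)-h_r(b_r/\ell)}{b_r}\le1 .
\]
We bound three terms using \eqref{eq:ic} and monotonicity. First, $h_r(b_r/\ell)\le b_r/\ell$. Second, $g_r(b_r)\ge u(b_re_{j_r})\ge b_rx_{j_r}/2$, by imitating the specialist. Third, $g_{r-1}(b_r)$ is at most the utility of the $s_r$-generalist, which is at most $b_ry_{s_r}$. Hence $\sum_r(x_{j_r}/2-y_{s_r}-1/\ell)\le1$, and $k\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}(b)]
Each type arrives with probability at least $1/(2\ell)$, and independently has a specialist with probability at least $1/2$. So $\E[\OPT]\ge1/4$. We bound the expectation of \eqref{eq:sw} over $\sigma$.

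The expected number of $s$-generalists served is $N_s\E[y_s]$. This is at most the expected number of arrivals of classes below $s$, which is at most $2N_s/\ell^2$. So $\E\sum_sy_s\le2/\ell$, and the generalists contribute at most $4/\ell$. A type occurs more than once with probability at most $1/(2\ell^2)$, so repeated types contribute at most $1/(2\ell)$.

For the other types, cut the sequence into $\ell$ consecutive windows of at most $2m/\ell$ positions. Let $Z_{s,\tau}$ be the number of arrivals of class $s$ in window $\tau$. Its mean and variance are at most $\mu_s=2\ell^s$. Let $X_{s,\tau}\in[0,1]$ be the largest $x_j$ over unrepeated types of class $s$ in window $\tau$, or $0$ if there are none. Unrepeated types contribute at most
\[
\sum_{s,\tau}a_sZ_{s,\tau}X_{s,\tau}\le\frac2{\ell^2}\sum_{s,\tau}X_{s,\tau}+\sum_{s,\tau}a_s(Z_{s,\tau}-\mu_s)^+ .
\]
Lemma~\ref{lem:chain} applies to each of the $2\ell-1$ diagonals on which $\tau-s$ is constant. So each diagonal has expected sum at most $5$, and the first term has expectation at most $20/\ell$. The second has expectation at most $\ell\sum_sa_s\sqrt{\mu_s}\le\sqrt2/\ell$.

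The expected welfare is thus at most $26/\ell$. Since $2N\le4\ell^{\ell+2}$, for given $n$ and $m$ we can take $\ell=\Omega(\log\nu/\log\log\nu)$, adding bidders of weight zero if needed.
\end{proof}

\section{Truthfulness on Average over the Order}\label{sec:avg}
The algorithms of \cite{KRTV13,KRTV14} solve the problem on the items seen so far, and follow that solution for the newest item. VCG payments make each step truthful in isolation. The obstacle is that a bid also affects how much capacity the bidder has left. We remove this effect by using up capacity at a public rate.

Let bidder $i$ have capacity $B_i$, and give her $B_i$ tickets. Fix public numbers $\beta_{it}\in[0,1]$. Let $j_t$ be the $t$-th item and $S_t=\{j_1,\dots,j_t\}$. Step $t$ is as follows.
\begin{enumerate}
\item Find $f\ge0$ maximizing $\sum_i\sum_{j\in S_t}w_{ij}f_{ij}$ subject to $\sum_if_{ij}\le1$ and $\sum_jf_{ij}\le t\beta_{it}$. Break ties without using the order of $S_t$. Let $V_{it}=\sum_jw_{ij}f_{ij}$, and let $Q_{it}\in[0,V_{it}]$ be the VCG payment of $i$ in this fractional problem.
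\item Choose at most one bidder, taking $i$ with probability $f_{ij_t}$. If she has a ticket left, she receives $j_t$ and pays $w_{ij_t}Q_{it}/V_{it}$, or $0$ if $V_{it}=0$.
\item Let $\gamma_{it}=\frac1t\sum_jf_{ij}\le\beta_{it}$. Set $Z_{it}=1$ if $i$ was chosen. Otherwise set $Z_{it}=1$ with probability $(\beta_{it}-\gamma_{it})/(1-\gamma_{it})$, and $Z_{it}=0$ with the remaining probability. If $Z_{it}=1$, she loses a ticket if she has one.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Fix any bids. We claim that, given $S_t$, the variables $Z_{i1},\dots,Z_{it}$ are independent with means $\beta_{i1},\dots,\beta_{it}$. Given $S_t$, the item $j_t$ is uniform in $S_t$. So $i$ is chosen with probability $\gamma_{it}$, and $Z_{it}$ has mean $\beta_{it}$. Given also $j_t$ and the coins of step $t$, the order of $S_{t-1}$ is uniform. By induction, the earlier variables then have the claimed law, which proves the claim.

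The same argument shows that, independently of $S_t$, $j_t$ and the coins of step $t$, she has a ticket at step $t$ with probability
\[
\alpha_{it}=\Pr\Big[\sum_{s<t}Z_{is}<B_i\Big].
\]
This number does not depend on the bids. She never receives more than $B_i$ items, so her value is additive. If her true weights are $\hat w_{ij}$, her expected utility is
\[
\sum_t\frac{\alpha_{it}}t\,\E\Big[\sum_{j\in S_t}\hat w_{ij}f_{ij}-Q_{it}\Big],
\]
where $f$ is the solution of step $t$. Each bracket is a VCG utility, so truthful bidding is optimal. The expected welfare is $\sum_{i,t}\alpha_{it}\E[V_{it}]/t$.

For unit demand and $m\ge2$, take $\beta_{it}=0$ for $t\le k$ and $\beta_{it}=1/t$ for $t>k$, where $k\ge1$. For $t>k$ we have $\alpha_{it}=k/(t-1)$. Restricting an optimal assignment to $S_t$ gives $\sum_i\E[V_{it}]\ge(t/m)\OPT$. The welfare is thus at least $\frac km\sum_{t>k}\frac1{t-1}\cdot\OPT$. The coefficient is the success probability of the classical secretary rule, which is at least $1/e$ for the best $k$.

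For large capacities, take $\beta_{it}=\min\{1,B_i/m\}$. A bidder with $B_i\ge m$ is never constrained. For the others, Chebyshev's inequality gives
\[
1-\alpha_{it}\le\epsilon_t:=\min\Big\{1,\frac{m^2}{B(m-t+1)^2}\Big\},\qquad\frac1m\sum_t\epsilon_t\le\int_0^\infty\min\Big\{1,\frac1{Bz^2}\Big\}dz=\frac2{\sqrt B}.
\]
Restrict an optimal assignment to $S_t$. If a bidder with $B_i<m$ keeps $X$ items, scale them by $\min\{1,\mu/X\}$, where $\mu=tB_i/m$. Given that one particular item of hers is in $S_t$, the variable $X-1$ is hypergeometric, with mean and variance at most $\mu$. For $\mu\ge1$, that item loses an expected fraction at most $\E(X-\mu)^+/\mu\le2/\sqrt\mu$ of its weight. For $\mu<1$ the bound $2/\sqrt\mu$ is trivial. So the welfare is at least
\[
\frac1m\sum_t\Big(1-\epsilon_t-2\sqrt{\frac m{tB}}\Big)\OPT\ge\Big(1-\frac6{\sqrt B}\Big)\OPT.\qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}
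Under random arrivals, online supply and multi-parameter values are compatible with dominant strategies, at a logarithmic cost in welfare. For bidders with public capacities, the logarithm comes from guarding against bidders who know the order: without that requirement, a constant factor is possible. Several questions remain.

\paragraph{Unit demand} The main theorem is tight from capacity two, but a factor $\log\log\nu$ is open for capacity one. Lemma~\ref{lem:one}(c) fails there, because prices may rise.

\paragraph{Other arrival processes} Our upper bounds use the uniform order. They do not cover arbitrary known distributions over sequences, and they do not address the conjecture of \cite{DSS} on adversarial order. How little randomness in the order suffices?

\paragraph{Private constraints} Theorem~\ref{thm:private} concerns universal truthfulness. Is there a mechanism for general submodular bidders that is truthful on average and has a polylogarithmic factor?

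\begin{thebibliography}{99}\small
\bibitem{AD} D. Aldous and P. Diaconis. Longest increasing subsequences: from patience sorting to the Baik--Deift--Johansson theorem. \emph{Bull. AMS}, 1999.
\bibitem{BBR} M. Babaioff, L. Blumrosen and A. Roth. Auctions with online supply. \emph{Games and Economic Behavior}, 2015.
\bibitem{BBM} M.-F. Balcan, A. Blum and Y. Mansour. Item pricing for revenue maximization. \emph{EC}, 2008.
\bibitem{CG} A. Chakraborty and V. Gupta. Arrival-time incentive compatibility in random order online bipartite matching. arXiv:2609.36311, 2026.
\bibitem{DPZ} Y. Deng, D. Panigrahi and H. Zhang. Online combinatorial auctions. \emph{SODA}, 2021.
\bibitem{DH} N. R. Devanur and T. P. Hayes. The AdWords problem: online keyword matching with budgeted bidders under random permutations. \emph{EC}, 2009.
\bibitem{DSS} N. R. Devanur, B. Sivan and V. Syrgkanis. Truthful multi-parameter auctions with online supply: an impossible combination. \emph{SODA}, 2018. arXiv:1511.03699.
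\bibitem{DNS} S. Dobzinski, N. Nisan and M. Schapira. Truthful randomized mechanisms for combinatorial auctions. \emph{STOC}, 2006.
\bibitem{EFGT} T. Ezra, M. Feldman, N. Gravin and Z. G. Tang. Secretary matching with general arrivals. arXiv:2011.01559, 2020.
\bibitem{FKMMP} J. Feldman, N. Korula, V. Mirrokni, S. Muthukrishnan and M. P\'al. Online ad assignment with free disposal. \emph{WINE}, 2009.
\bibitem{FFLMR} M. Feldman, F. Fusco, S. Leonardi, S. Mauras and R. Reiffenh\"auser. Truthful matching with online items and offline agents. arXiv:2211.02004, 2022.
\bibitem{FGL} M. Feldman, N. Gravin and B. Lucier. Combinatorial auctions via posted prices. \emph{SODA}, 2015.
\bibitem{HKP} M. T. Hajiaghayi, R. Kleinberg and D. C. Parkes. Adaptive limited-supply online auctions. \emph{EC}, 2004.
\bibitem{KMT} F. P. Kelly, A. K. Maulloo and D. K. H. Tan. Rate control for communication networks: shadow prices, proportional fairness and stability. \emph{J. Oper. Res. Soc.}, 1998.
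\bibitem{KRTV13} T. Kesselheim, K. Radke, A. T\"onnis and B. V\"ocking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. \emph{ESA}, 2013.
\bibitem{KRTV14} T. Kesselheim, K. Radke, A. T\"onnis and B. V\"ocking. Primal beats dual on online packing LPs in the random-order model. \emph{STOC}, 2014.
\bibitem{PS} D. C. Parkes and S. Singh. An MDP-based approach to online mechanism design. \emph{NIPS}, 2003.
\bibitem{Reif} R. Reiffenh\"auser. An optimal truthful mechanism for the online weighted bipartite matching problem. \emph{SODA}, 2019.
\end{thebibliography}

\appendix
\section{Proofs of the Remaining Theorems}
\begin{proof}[Proof of Theorem~\ref{thm:det}]
The mechanism of Section~\ref{sec:main} discards the sample and ignores its internal order. Relative to the fixed order on $\mathcal U$, that internal order is uniform among $Q=\lfloor m/2\rfloor!$ possibilities. It is independent of the sample set and of the order of the other items. We fix a table of $Q$ outcomes of the coins, and let the internal order select one. For any table, this mechanism is deterministic and truthful on every sequence. It remains to find a good table.

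Identify $S$ with $[m]$ using the fixed order. The \emph{pattern} of an instance consists of the matroids restricted to $S$ and the signs of all the numbers $w_{ij}$ and $w_{ij}-2^{-a}w_{kj'}$ for $0\le a\le L$. Given the coins and the arrival order, the pattern determines each bundle $R_i$ and its greedy basis $G_i$. Since $n\le2^m$, there are at most $\exp(2^{O(m)})$ patterns. The expected welfare is $\sum_{i,j}w_{ij}\Pr[j\in G_i]$.

Draw the $Q$ entries independently. Fix a pattern and a pair $(i,j)$. By Hoeffding's inequality, using the table changes $\Pr[j\in G_i]$ by more than $4^{-m}$ with probability at most $2\exp(-2Q\cdot16^{-m})$. Since $Q=2^{\Omega(m\log m)}$, for large $m$ some table avoids this for all patterns and pairs. That table loses at most $nm4^{-m}\wm\le m2^{-m}\OPT$, which is negligible compared with $\OPT/\log\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
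By padding, assume $n=m$. Fix a set $S$ of $m$ items. Independently, each bidder is with probability $1/2$ a \emph{specialist}, who is unit-demand with weight $1$ on one uniformly random item. Otherwise she is additive, with weight $1/\sqrt m$ on every item of $S$. Then $\E[\OPT]\ge(1-e^{-1/2})m$, and the additive bidders contribute at most $\sqrt m$ to any allocation.

Fix the coins and the order. Given the other bids, let $O_i=\{j_1,\dots,j_k\}$, in order of arrival, be the set of items $j$ that $i$ would receive as the specialist for $j$. Consider the unit-demand bid with weight $2r$ on $j_r$ for each $r$. Replace the items after $j_r$ by worthless ones. By imitating the specialist for $j_r$, this bidder can then get utility at least $2r-1$, which exceeds all her earlier weights. So her truthful bid receives $j_r$, and it does so on the original sequence too. There it receives all of $O_i$, and it pays at most $1$, since she could imitate the specialist for $j_k$.

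An additive bidder can make this bid. Her utility is therefore at least $|O_i|/\sqrt m-1$, so she receives at least $|O_i|-\sqrt m$ items. As $O_i$ is independent of the bid of $i$, the supply constraint gives $\sum_i\frac12(\E|O_i|-\sqrt m)\le m$. The specialists thus contribute $\sum_i\E|O_i|/(2m)\le1+\sqrt m/2$ in expectation, and the expected welfare is $O(\sqrt m)$.
\end{proof}
\end{document}
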